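\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[vlined,linesnumbered,ruled]{algorithm2e}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\myparagraph}[1]{\par\vspace{4pt}\noindent{\bf #1~~}}
\newcommand{\cost}{\mathtt{cost}}
\newcommand{\OC}{\texttt{OrderedCuts}}
\newcommand{\CV}{\texttt{CutValues}}
\newcommand{\FS}{\texttt{FixedSourceCuts}}
\newcommand{\tOC}{t_{\mathtt{OC}}}
\newcommand{\tMC}{t_{\mathtt{MC}}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calF}{\mathcal{F}}

\title{\Large\bf Gomory-Hu tree via OrderedCuts: A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kolmogorov showed that the Gomory-Hu tree of an undirected weighted graph can be computed with
$\tilde O(1)$ minimum $s$-$t$ cut computations and $\tilde O(1)$ calls to a subroutine named \OC.
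We give a short proof of this theorem for the weak version of the subroutine, which reports only cut costs.
First, we find all minimum cut values from a fixed source by recursing on a random half of the nodes,
then sorting and calling \OC{} until nothing changes.
Second, we read the cuts themselves off the answers to $O(\log n)$ further calls.
Finally, a count over triples shows that the cuts from a random source separate a constant fraction of all pairs.
The proof uses neither isolating cuts nor the Isolation Lemma; the only theorem it quotes is that of Gomory and Hu.
It also lowers the expected number of calls from $O(\log^4 n)$ to $O(\log^3 n)$ and removes the minimum cut computations.
\end{abstract}

\section{Introduction}

Let $G=(V,E,w)$ be an undirected graph with $n$ nodes, $m$ edges and non-negative weights.
A \emph{Gomory-Hu (GH) tree} of $G$ is a weighted tree on $V$ that encodes a minimum cut for every pair of nodes:
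deleting a lightest edge on the tree path from $s$ to $t$ splits $V$ along a minimum $s$-$t$ cut of $G$,
whose cost is the weight of that edge.
The construction of Gomory and Hu~\cite{GH61} takes $n-1$ minimum cut computations.
Algorithms with running time $\tilde O(n^2)$~\cite{AKL22,Zha21} and $m^{1+o(1)}$~\cite{ALPS23,AKL25} are now known,
but they need considerable machinery.

Kolmogorov~\cite{Kol22} proposed another route, through the subroutine below.
Its arguments $s,v_1,\ldots,v_\ell$ are distinct nodes, and $f(A,v)$ is the least cost of a cut that contains $v$ and avoids $A$.

\medskip
\begin{algorithm}[H]
\DontPrintSemicolon
for $i=1,\ldots,\ell$ choose a set $S_i$ with $v_i\in S_i$, $s\notin S_i$ and
$\cost(S_i)\le f(\{s,v_1,\ldots,v_{i-1}\},v_i)$\;
return $\lambda$, where $\lambda(x)=\min\{\cost(S_i): x\in S_i\}$ for every node $x$, and $\min\varnothing=+\infty$\;
\caption{$\OC(s,v_1,\ldots,v_\ell;G)$.}
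\end{algorithm}
\medskip

\noindent
This is the \emph{weak} version from~\cite{Kol22}. The caller sees only $\lambda$.
The cuts $S_i$ may cross, and we assume nothing about how they are chosen.

\myparagraph{Main result}
As in~\cite{Kol22}, let $\tOC(n,m)$ and $\tMC(n,m)$, both $\Omega(n+m)$, bound the time of \OC{} and of minimum $s$-$t$ cut
computations on a sequence of graphs with $O(n)$ nodes and $O(m)$ edges altogether.
Theorem~1 of~\cite{Kol22} gives a Las Vegas algorithm for the GH tree with expected time
$\tilde O(1)\cdot(\tOC(n,m)+\tMC(n,m))$. The bound proved there is $O((\tOC(n,m)+\tMC(n,m)\log n)\log^4 n)$.
We prove the following strengthening.

\begin{theorem}\label{th:main}
A GH tree of $G$ can be computed by a Las Vegas algorithm in expected time
$O\big((\tOC(n,m)+n\log n)\log^3 n\big)$.
\end{theorem}

Both proofs call the subroutine on graphs with perturbed weights.
The perturbation in~\cite{Kol22} comes from~\cite{AKT20} and presupposes integer weights.
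We also write the proof for integers, of any size; Remark~\ref{rem:real} discusses real weights.

\myparagraph{Comparison with the original proof}
For a fixed source, \cite{Kol22} samples nodes at $O(\log n)$ different rates and runs two stages,
one for the cut values and one for the cuts. Each stage has its own invariant and relies on a hitting argument
of Li and Panigrahi~\cite{LP21}. Cuts are extracted by the isolating cuts algorithm~\cite{LP20} and made unique by
the Isolation Lemma~\cite{MVV87}. Balance is obtained by discarding large cuts and retrying the source,
and is analysed through a total order on the nodes. Three short arguments replace all of this.
\begin{enumerate}
\item \emph{Values.} Solve the problem on a random half of the nodes, then repeatedly sort all nodes by their current
bounds and call \OC. If this takes more than $t$ passes, then the random half has missed $t$ nodes with nested cuts,
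which is unlikely.
\item \emph{Cuts.} When the nodes are listed by strictly decreasing value and minimum cuts are unique,
the subroutine has no freedom left. One call for each bit of the position in the list then reveals the whole laminar family of cuts.
\item \emph{Balance.} We split along all of these cuts, whatever their size.
Among any three nodes, at most one fails as a source to separate the other two.
\end{enumerate}

\myparagraph{Related work}
The idea of sorting a sample by upper bounds before calling \OC{} is Kolmogorov's, and so is the observation in
Lemma~\ref{lem:oracle}. Splitting along the minimal minimum cuts from a random source goes back to
Bhalgat et al.~\cite{BHKP07}. Abboud, Krauthgamer and Trabelsi~\cite{AKT20} turned the random source into a general reduction,
analysed by a tournament argument. They also showed that the auxiliary graphs of one level have $O(m)$ edges,
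which we prove again in Lemma~\ref{lem:size}.
Light edges from the source to all other nodes are a known way to single out minimal cuts~\cite{LP21,AKL22};
we give these edges random weights.
Recursing on a random half follows Clarkson and Shor~\cite{CS89} and Karger, Klein and Tarjan~\cite{KKT95},
and separating indices by their bits is borrowed from~\cite{LP20}.
To our knowledge, the analysis of step~1, the recovery of the cuts in step~2 and the count in step~3 are new in this setting.

The reductions from the GH tree to single-source cut values in~\cite{LPS21,AKL22} could follow step~1,
but they would bring back isolating cuts and the hitting argument.
The known reductions to maximum flow alone do not give the theorem: the one in~\cite{ALPS23} loses a factor $n^{o(1)}$,
and the near-linear bound in~\cite{KPYY25} is for unweighted graphs.

\medskip
Section~\ref{sec:background} collects standard facts, with proofs.
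Section~\ref{sec:alg} proves Theorem~\ref{th:main}, with one subsection for each step.

\section{Background and notation}\label{sec:background}

A \emph{cut} is a non-empty proper subset $S$ of the nodes, and $\cost(S)$ is the total weight of the edges with exactly one end in $S$.
It is an \emph{$s$-$v$ cut} if $v\in S$ and $s\notin S$; the least cost of such a cut is $f(s,v)$.
A set \emph{separates} two nodes if it contains exactly one of them.
Isolated nodes of $G$ can be set aside and attached to the final tree by edges of weight zero, so we assume $n\le 2m$.

\begin{lemma}\label{lem:cuts}
The following hold in any undirected graph with non-negative weights.\\
{\rm (a)} For $s\ne v$ there is a minimum $s$-$v$ cut $C_{sv}$ that is contained in every minimum $s$-$v$ cut.\\
{\rm (b)} If $u\in C_{sv}$ then $C_{su}\subseteq C_{sv}$ and $f(s,u)\le f(s,v)$.\\
{\rm (c)} For fixed $s$ the sets $C_{sv}$ form a laminar family: any two are nested or disjoint.\\
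{\rm (d)} $C_{sv}\cap C_{vs}=\varnothing$.
\end{lemma}
\begin{proof}
Checking each edge shows that $\cost(A)+\cost(B)$ is at least $\cost(A\cap B)+\cost(A\cup B)$ and at least $\cost(A-B)+\cost(B-A)$.
Let $A$ be a minimum $s$-$u$ cut and $B$ a minimum $s$-$v$ cut.
If $u\in B$, then $A\cap B$ is an $s$-$u$ cut and $A\cup B$ is an $s$-$v$ cut, so both are minimum.
The case $u=v$ gives (a). The case $A=C_{su}$, $B=C_{sv}$ gives (b), where $f(s,u)\le f(s,v)$ because $B$ is an $s$-$u$ cut.
If $C_{su}$ and $C_{sv}$ are not nested, then $u\notin C_{sv}$ and $v\notin C_{su}$ by (b).
The second inequality then shows that $C_{su}-C_{sv}$ is a minimum $s$-$u$ cut, so it contains $C_{su}$. This is (c).
Finally, the complement of $C_{vs}$ is a minimum $s$-$v$ cut, which gives (d).
\end{proof}

\begin{lemma}\label{lem:oracle}
Consider a call $\OC(s,v_1,\ldots,v_\ell;\cdot)$. If $C_{sv_i}$ contains none of $v_1,\ldots,v_{i-1}$,
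then $S_i$ is a minimum $s$-$v_i$ cut.
\end{lemma}
\begin{proof}
We have $\cost(S_i)\le f(\{s,v_1,\ldots,v_{i-1}\},v_i)\le\cost(C_{sv_i})=f(s,v_i)$.
\end{proof}

\myparagraph{Gomory-Hu algorithm}
The algorithm keeps a tree $\calT$ whose vertices, called \emph{supernodes}, partition $V$.
The weight of a tree edge is the cost in $G$ of the cut that it defines.
For a supernode $X$, the \emph{auxiliary graph} $G[\calT,X]$ is obtained from $G$ by contracting, for each tree edge $XY$,
the component of $\calT-X$ that contains $Y$ into one node $v_Y$. Loops are deleted and parallel edges are merged.

A \emph{GH step} takes a supernode $X$, distinct $s,t\in X$ and a minimum $s$-$t$ cut $S$ in $G[\calT,X]$.
It replaces $X$ by the supernodes $X\cap S$ and $X-S$, joined by an edge of weight $\cost(S)$.
Each old edge $XY$ is attached to $X\cap S$ if $v_Y\in S$, and to $X-S$ otherwise.
The auxiliary graphs of the other supernodes do not change.

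\begin{theorem}[\cite{GH61}]\label{th:GH}
Any sequence of GH steps that starts from the single supernode $V$ and ends with singleton supernodes produces a GH tree.
\end{theorem}

We will perform many steps at once. A laminar family $\Pi$ is stored as a \emph{forest}.
For each set we record its cost and its \emph{parent}, the smallest set of $\Pi$ that strictly contains it, if there is one.
For each node we record the smallest set of $\Pi$ that contains it, if there is one.

\begin{lemma}\label{lem:split}
Let $H=G[\calT,X]$, $s\in X$ and $\Pi\subseteq\{C_{sv}:v\in X-\{s\}\}$, with cuts taken in $H$.
Given the forest of $\Pi$, in $O(|V_H|)$ time we can carry out a sequence of GH steps
after which any two nodes of $X$ separated by a set of $\Pi$ lie in different supernodes.
\end{lemma}
\begin{proof}
Take the sets of $\Pi$ with children before parents, and use each to split the supernode that currently contains $s$.
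When $C_{sv}$ is reached, the auxiliary graph of that supernode is $H$ with the maximal earlier sets contracted.
By Lemma~\ref{lem:cuts}(b,c), every earlier set avoids $v$ and is either inside $C_{sv}$ or disjoint from it.
So $v$ is still in this supernode, and $C_{sv}$ is a cut of the contracted graph.
It is a minimum $s$-$v$ cut there, since contraction creates no new cuts. Hence each split is a GH step.

The outcome can be written down directly. Each set of $\Pi$ gives a supernode, joined to that of its parent.
Each $x\in X$ goes to the supernode of the smallest set containing $x$,
and each old edge $XY$ to that of the smallest set containing $v_Y$.
Whenever the set referred to does not exist, the supernode of $s$ is used instead.
\end{proof}

\begin{lemma}\label{lem:size}
For any $\calT$, the graphs $G[\calT,X]$ over all supernodes $X$ have at most $3n$ nodes and $3m+n$ edges in total.
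They can be built in $O(m\log n)$ time.
\end{lemma}
\begin{proof}
There are $n$ original nodes and two contracted nodes per tree edge.
Root $\calT$. An edge of $G$ has a copy in $G[\calT,X]$ only if $X$ is on the tree path between the supernodes of its ends.
The two ends and the highest vertex of this path account for at most $3m$ copies in total.
Every other copy joins $v_Y$ to $v_Z$, where $Y$ is a child of $X$ and $Z$ is the parent of $X$.
After merging, there is at most one such edge for each tree edge $XY$.

The copies of the first kind are located by $O(1)$ lowest common ancestor and level ancestor queries per edge, and merged by sorting.
The total weight of the edges at $v_Y$ is the weight of the tree edge $XY$, so the weight of $v_Yv_Z$ follows by subtraction.
\end{proof}

\section{Computing the GH tree via \OC}\label{sec:alg}

In Sections~\ref{sec:values} and~\ref{sec:fixed} we fix a graph $H$ with at most $n$ nodes and a source $s$.
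We abbreviate $C_v=C_{sv}$ and $f(v)=f(s,v)$.

\subsection{Procedure \CV}\label{sec:values}

\begin{theorem}\label{th:values}
For every $Y\subseteq V_H-\{s\}$, Algorithm~\ref{alg:values} returns a vector $\mu$ with $\mu(v)=f(v)$ for all $v\in Y$.
It makes $O(\log^2 n)$ calls to \OC{} in expectation.
\end{theorem}

\begin{algorithm}[H]
\DontPrintSemicolon
if $Y=\varnothing$ then return the vector $\mu\equiv+\infty$\;
form $Y'$ by keeping each node of $Y$ independently with probability $1/2$\;
$\mu\leftarrow\CV(s,Y';H)$\;
\Repeat{\rm this pass left $\mu$ unchanged on $Y$}{
  list $Y$ as $v_1,\ldots,v_\ell$ in non-increasing order of $\mu$, breaking ties arbitrarily\;
  $\lambda\leftarrow\OC(s,v_1,\ldots,v_\ell;H)$\;
  $\mu(x)\leftarrow\min\{\mu(x),\lambda(x)\}$ for all $x\in V_H$\;
}
return $\mu$\;
\caption{$\CV(s,Y;H)$.}\label{alg:values}
\end{algorithm}
\medskip

At all times, $\mu(x)$ is the least cost of a cut containing $x$ among the cuts chosen so far inside \OC.
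These cuts avoid $s$, so $\mu(x)\ge f(x)$ for $x\ne s$.
Call $y$ \emph{settled} if $\mu(y)=f(y)$. A settled node stays settled.
The cut that settles $y$ is a minimum $s$-$y$ cut and hence contains $C_y$, so
\begin{equation}\label{eq:settled}
\text{if $y$ is settled then $\mu(x)\le f(y)$ for all $x\in C_y$.}
\end{equation}

\begin{lemma}\label{lem:pass}
Let $v\in Y$ be unsettled at the start of a pass, and let $u$ be the first node of $C_v$ in the list of that pass.
Then at the start of the pass $\mu(u)\ge\mu(v)$ and $u$ is unsettled, and at its end $u$ is settled.
\end{lemma}
\begin{proof}
The node $u$ comes no later than $v$, so $\mu(u)\ge\mu(v)>f(v)\ge f(u)$.
No node of $C_u\subseteq C_v$ precedes $u$, so the pass settles $u$ by Lemma~\ref{lem:oracle}.
\end{proof}

Thus the loop ends with the first pass that starts with all of $Y$ settled. This proves that the output is correct.

\begin{lemma}\label{lem:passes}
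For a fixed $Y$ and $t\ge1$, the loop makes more than $t$ passes with probability at most $n^2\,2^{-t}$.
\end{lemma}
\begin{proof}
Let $\mu_i$ be the vector $\mu$ at the start of pass $i$.
If there are more than $t$ passes, then some $v\in Y$ is unsettled at the start of pass $t$.
Put $u_{t+1}=v$, and for $i=t,\ldots,1$ let $u_i$ be the first node of $C_{u_{i+1}}$ in the list of pass $i$.
Lemma~\ref{lem:pass} applies at every step, because a node unsettled at the start of a pass was also unsettled earlier.
It shows that $u_i$ becomes settled exactly in pass $i$, so $u_1,\ldots,u_t$ are distinct.
It also gives $\mu_i(u_i)\ge\mu_i(u_{i+1})\ge\mu_{i+1}(u_{i+1})$.
Writing $x=u_1$ and using Lemma~\ref{lem:cuts}(b), we get
\[
x\in C_{u_1}\subseteq\cdots\subseteq C_{u_t}\subseteq C_v
\qquad\text{and}\qquad
\mu_1(x)\ge\mu_t(v)>f(v).
\]
So the set $P(x,v)=\{y\in Y: x\in C_y\subseteq C_v\}$ has at least $t$ elements.
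None of them is in $Y'$: such a $y$ was settled by the recursive call,
and \eqref{eq:settled} would give $\mu_1(x)\le f(y)\le f(v)$.

The at most $n^2$ sets $P(x,v)$, for $x,v\in Y$, depend neither on $Y'$ nor on the answers of \OC.
A fixed set with at least $t$ elements misses $Y'$ with probability at most $2^{-t}$. A union bound completes the proof.
\end{proof}

Hence each level of the recursion makes $O(\log n)$ calls in expectation, whatever its set $Y$ is.
The set at depth $j$ is non-empty with probability at most $n2^{-j}$, so the expected number of levels is $O(\log n)$.
Theorem~\ref{th:values} follows.

\subsection{Recovering the cuts for a fixed source}\label{sec:fixed}

Let $X\subseteq V_H$ with $s\in X$ and $|X|\ge 2$, and let $\calF_s=\{C_{sv}:v\in X-\{s\}\}$.

\begin{theorem}\label{th:fixed}
Algorithm~\ref{alg:fixed} always returns the forest of a family $\Pi\subseteq\calF_s$,
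and $\Pi=\calF_s$ with probability at least $1/2$.
In expectation it makes $O(\log^2 n)$ calls to \OC{} on the graph $H'$ and spends $O(|E_H|+|V_H|\log^3 n)$ additional time.
\end{theorem}

\begin{algorithm}[H]
\DontPrintSemicolon
draw $h(x)\in\{1,\ldots,n^2\}$ uniformly and independently for each $x\in V_H-\{s\}$\;
form $H'$ from $H$: multiply all weights by $n^3$, then add edges $sx$ of weight $h(x)$\;
$\mu\leftarrow\CV(s,X-\{s\};H')$\;
pick one node of $X-\{s\}$ for each value that $\mu$ takes there, and name these nodes so that $\mu(y_0)>\cdots>\mu(y_{k-1})$\;
\For{$b=0,\ldots,d$, {\rm where} $d=\lceil\log_2 k\rceil$}{
  let $\varphi_b$ be the subsequence of those $y_i$ for which bit $b$ of $i$ is $0$\;
  $\lambda_b\leftarrow\OC(s,\varphi_b;H')$\;
}
return the forest of $\Pi=\{C_{y_0},\ldots,C_{y_{k-1}}\}$, read off from $\lambda_0,\ldots,\lambda_d$ as described below\;
\caption{$\FS(s,X;H)$.}\label{alg:fixed}
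\end{algorithm}

\begin{proof}
In $H'$ a cut $S\not\ni s$ costs $n^3\cost_H(S)+h(S)$, where $h(S)=\sum_{x\in S}h(x)<n^3$.
So the minimum $s$-$v$ cuts of $H'$ are the minimum $s$-$v$ cuts of $H$ with the least $h(S)$.
Since $h$ is positive, $C_v$ is the \emph{unique} minimum $s$-$v$ cut of $H'$.
By Theorem~\ref{th:values}, $\mu(v)=n^3\cost_H(C_v)+h(C_v)$ for $v\in X-\{s\}$, which also determines $\cost_H(C_v)$.

If $C_u\ne C_v$, some node $x$ lies in exactly one of these sets.
Given the other values of $h$, at most one value of $h(x)$ makes $\mu(u)=\mu(v)$.
So with probability at least $1-\binom n2/n^2\ge\frac12$ distinct sets of $\calF_s$ get distinct values, and then $\Pi=\calF_s$.

We now recover the forest; this part works for every $h$.
Costs are taken in $H'$, where each set $C_{y_i}$ of $\Pi$ is identified by its cost $\mu(y_i)$.
By Lemma~\ref{lem:cuts}(b), $y_j\in C_{y_i}$ implies $j\ge i$.
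Thus in $\varphi_b$ no node of $C_{y_i}$ precedes $y_i$, and by Lemma~\ref{lem:oracle} and uniqueness the cut chosen for $y_i$ is $C_{y_i}$.
The sets of $\Pi$ that contain a node $x$ form a chain, in which smaller sets have larger indices and smaller costs. Therefore
\[
\text{$\lambda_b(x)$ is the cost of the smallest set $C_{y_i}\ni x$ such that bit $b$ of $i$ is $0$,}
\]
and is $+\infty$ if there is no such set.
Bit $d$ of every index is $0$, so $\lambda_d(x)$ identifies the smallest set of $\Pi$ containing $x$.
The parent of $C_{y_j}$ is identified by
\[
\min\{\lambda_b(y_j): \text{bit $b$ of $j$ is $1$}\},
\]
with $+\infty$ meaning that it has none. Indeed, by Lemma~\ref{lem:cuts}(b) every finite term is the cost of a strict superset of $C_{y_j}$.
If the parent is $C_{y_i}$, then $i<j$, so some bit $b$ is $0$ in $i$ and $1$ in $j$, and for this $b$ the term equals $\mu(y_i)$.

The bounds follow from Theorem~\ref{th:values}, since each call is accompanied by $O(|V_H|\log n)$ work for sorting and searching.
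\end{proof}

\begin{remark}\label{rem:real}
Integrality is used only to make $h$ a tie-breaker. For real weights, read $n^3a+b$ as the pair $(a,b)$, ordered lexicographically.
The proof is then unchanged, provided that \OC{} accepts such weights, as does any implementation that only adds, subtracts and compares them.
\end{remark}

\subsection{Overall algorithm}

\begin{algorithm}[H]
\DontPrintSemicolon
let $\calT$ consist of the single supernode $V$\;
\While{\rm some supernode has at least two nodes}{
  build the graphs $H_X=G[\calT,X]$ as in Lemma~\ref{lem:size}\;
  \For{\rm each of these supernodes $X$ with $|X|\ge2$}{
    pick $s\in X$ uniformly at random\;
    $\Pi\leftarrow\FS(s,X;H_X)$\;
    split $X$ along $\Pi$ as in Lemma~\ref{lem:split}\;
  }
}
return $\calT$\;
\caption{GH tree of $G$.}\label{alg:main}
\end{algorithm}
\medskip

The algorithm changes $\calT$ only by GH steps, so by Theorem~\ref{th:GH} its output is always a GH tree.
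Call an iteration of the outer loop a \emph{round}. The next lemma bounds the number of rounds.

\begin{lemma}\label{lem:triples}
Let $X$ be a set of at least two nodes of a graph, and let $s\in X$ be uniformly random.
The expected number of pairs in $X$ that no set of $\calF_s$ separates is at most $\frac13\binom{|X|}{2}$.
\end{lemma}
\begin{proof}
Every pair $\{s,v\}$ is separated by $C_{sv}$.
Say that a member $a$ of a triple $\{a,b,c\}\subseteq X$ \emph{fails} if no set of $\calF_a$ separates $b$ and $c$.
If $a$ fails then $c\in C_{ab}$, and if $b$ fails then $c\in C_{ba}$.
By Lemma~\ref{lem:cuts}(d) these cannot both hold, so at most one member of each triple fails.
The expectation is therefore at most $\frac1{|X|}\binom{|X|}{3}\le\frac13\binom{|X|}{2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
For every choice of $s$ we have $\Pi=\calF_s$ with probability at least $1/2$.
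By Lemmas~\ref{lem:split} and~\ref{lem:triples}, the expected fraction of pairs in $X$ that still share a supernode after the round
is at most $\frac12+\frac12\cdot\frac13=\frac23$.
After $r$ rounds, the expected number of pairs of $V$ that share a supernode is thus at most $(2/3)^r n^2$.
This also bounds the probability that another round is needed, so the expected number of rounds is $O(\log n)$.

By Lemma~\ref{lem:size}, the perturbed graphs $H'_X$ of one round have $O(n)$ nodes and $O(m+n)=O(m)$ edges in total.
One call to \OC{} on each of them therefore takes at most $\tOC(n,m)$ time altogether.
By Theorem~\ref{th:fixed}, the expected time of a round, conditioned on all earlier rounds, is
\[
O\big(\tOC(n,m)\log^2 n+n\log^3 n+m\log n\big)=O\big((\tOC(n,m)+n\log n)\log^2 n\big).
\]
Multiplying by the expected number of rounds gives the theorem.
\end{proof}

\end{document}
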